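\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{{\overline X}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\ba}{\mathbf a}
\newcommand{\y}{\mathfrak y}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\partial}
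\newcommand{\db}{\bar\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}

\title[Parabolic Hermitian--Einstein moduli spaces]{Compactification of parabolic Hermitian--Einstein moduli spaces in arbitrary rank and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be a simple normal crossing divisor in a compact Hermitian manifold of any dimension $n\ge2$. We compactify the moduli space of parabolic Hermitian--Einstein connections of bounded energy, for any rank and any real weights, by reflexive parabolic sheaves and families of codimension-two cycles. On surfaces and on K\"ahler manifolds, the energy is fixed by the topological type and the determinant.
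\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Sequences of Hermitian--Einstein connections degenerate by concentrating their curvature. On a surface the curvature concentrates at points, which leads to the Uhlenbeck compactification \cite{DK}. On a K\"ahler manifold of higher dimension it concentrates along analytic cycles of codimension two \cite{Nak,Tian}, and the limit is a reflexive sheaf \cite{BS}. The resulting compactification is studied in \cite{GSTW}, and non-K\"ahler metrics are treated in \cite{CW}.

Much less is known for parabolic bundles. Kronheimer--Mrowka \cite{KM93,KM11} proved compactness for instantons on a four-manifold with holonomy around a smoothly embedded surface, and Biquard \cite{Biq} related such instantons to parabolic bundles. Balaji--Dey--Parthasarathi \cite{BDP} gave an algebraic construction on projective surfaces with rational weights. The closest work to ours is that of Li--Tian \cite{LT26}. They compactify the moduli space in rank two, on a Gauduchon surface, for a smooth connected divisor, and they leave normal crossings and higher dimensions to later work. We remove the restrictions on the rank, the divisor and the dimension together.

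Let $(\X,\omega)$ be a compact Hermitian manifold of dimension $n\ge2$, let $D=D_1+\dots+D_m$ be a simple normal crossing divisor, and put $X=\X\setminus D$. Fix a rank $r$ and real weights $\alpha_{i,1},\dots,\alpha_{i,r}\in[0,1)$ along each $D_i$. A \emph{parabolic Hermitian--Einstein bundle} is a Hermitian--Einstein bundle $(V,H)$ on $X$ whose metric is locally mutually bounded with a diagonal model having these weights (Definition~\ref{def:HE}). For $\ba\in\RR^m$, the sections with $|s|_H=O(\prod|z_i|^{-a_i})$ form a vector bundle $E_\ba$ on $\X$. We write
\[
\Theta(H):=\frac1{8\pi^2}\tr(F_H\wedge F_H),
\]
and integrals $\int\cdots d\ba$ are always taken over $[0,1)^m$. The first result assumes nothing about the derivatives of $H$.

\begin{theorem}[Propositions~\ref{prop:energy} and~\ref{prop:CW}]\label{thm:A}
Every parabolic Hermitian--Einstein bundle satisfies $F_H\in L^2(X)$. The form $\Theta(H)$ is a closed current on $\X$, with class
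\begin{equation}\label{eq:class}
[\Theta(H)]=-\int\ch_2(E_\ba)\,d\ba+\frac12\sum_{i,j}\alpha_{i,j}(1-\alpha_{i,j})[D_i]^2 .
\end{equation}
\end{theorem}

Let $\M_\Lambda$ be the set of isomorphism classes of parabolic Hermitian--Einstein bundles with $\int_X|F_H|^2\,dV\le\Lambda$, topologized by the convergence of Definition~\ref{def:conv}. The main result is the following.

\begin{theorem}[Theorems~\ref{thm:seq} and~\ref{thm:top}]\label{thm:B}
There is a compact metrizable space $\overline{\M}_\Lambda$ containing $\M_\Lambda$ as a dense open subset. Its points are triples $(\E_*,H,Z_*)$, where
\begin{enumerate}
\item $\E_*=(\E_\ba)$ is a family of reflexive sheaves on $\X$, which form a parabolic bundle with the given rank and weights outside an analytic set $N$ of codimension at least three;
\item $H$ is a parabolic Hermitian--Einstein metric of finite energy on this parabolic bundle over $\X\setminus N$;
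\item $Z_*=(Z_\ba)_{\ba\in[0,1)^m}$ is a step function whose values are effective analytic cycles of codimension two.
\end{enumerate}
If a sequence $(V_k,H_k)$ in $\M_\Lambda$ tends to $(\E_*,H,Z_*)$, then a subsequence converges to $(\E_*,H)$ outside $N\cup\bigcup_\ba|Z_\ba|$, and
\begin{gather}
\Theta(H_k)\rightharpoonup\Theta(H)+\int[Z_\ba]\,d\ba,\label{eq:current}\\
c_1(\E_\ba)=c_1(E_{k,\ba}),\qquad \ch_2(\E_\ba)=\ch_2(E_{k,\ba})+[Z_\ba]\qquad(k\gg0).\label{eq:conserve}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor:C}
Suppose that $n=2$ or that $\omega$ is K\"ahler. Fix a holomorphic line bundle $\mathcal P$ and the classes $\ch_2(E_\ba)$. The moduli space of all parabolic Hermitian--Einstein bundles with these classes and with $\det E_0\simeq\mathcal P$ is a dense open subset of a compact metrizable space. The boundary points are triples as in Theorem~\ref{thm:B}, satisfying $\det\E_0\simeq\mathcal P$ and \eqref{eq:conserve}.
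\end{corollary}

When $n=2$ the set $N$ is empty, so the limit is a parabolic bundle, even if curvature concentrates at a crossing of $D$. In the setting of \cite{LT26}, $Z_*$ reduces to the pair $(Z_0,Z_1)$ of that paper (Remark~\ref{rem:compare}). For non-K\"ahler metrics in dimension three the energy bound cannot be omitted (Remark~\ref{rem:sharp}). We do not address the existence of Hermitian--Einstein metrics, for which see \cite{LT25,JL}, nor whether the compactification has a complex structure.

We now describe the method, which replaces the weighted gauge theory of \cite{KM93} by estimates in holomorphic frames. First, a bounded solution is H\"older continuous up to $D$, by an argument in the tradition of \cite{GH,BS}. We then compare the solution with its translates along $D$. This device comes from \cite{LT26}, where it gives an $L^2$ estimate. Here it gives pointwise bounds on all strata, from which finite energy, monotonicity and a small-energy theorem follow.

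The main problem is to extend the limit across the concentration set. The theorem of Bando--Siu \cite{BS} does not apply, since the metric degenerates along $D$. We apply their slicing method to the ordinary bundles $E_\ba$ instead. On a ball in a two-dimensional slice, the parabolic energy is the average over $\ba$ of the local second Chern numbers of $E_\ba$. This is a local form of a formula of Iyer--Simpson \cite{IS}. Donaldson's Dirichlet problem \cite{Don} and the pseudoconvexity of the ball bound each of these numbers from below. Hence each is also bounded from above, and this forces the limit to extend. A different study of local limits, on K\"ahler surfaces with $D=\varnothing$, appears in \cite{Zhou}.

Section~\ref{sec:pre} contains the definitions. Section~\ref{sec:reg} proves Theorem~\ref{thm:A}. Section~\ref{sec:eps} gives convergence outside a set of real codimension four, and Section~\ref{sec:ext} extends the limit across that set. Section~\ref{sec:ideal} constructs the compactification.

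\section{Preliminaries}\label{sec:pre}

We fix the following data and notation.
\begin{itemize}[leftmargin=2em]
\item $\X$ and each $D_i$ are connected, and $W_i:=\{0,\alpha_{i,1},\dots,\alpha_{i,r}\}$.
\item $\sigma_i$ is the canonical section of $\OO(D_i)$, which carries a fixed smooth metric.
\item In an \textbf{adapted chart}, $D=\{z_1\cdots z_l=0\}$ with $D_i=\{z_i=0\}$ after relabelling. The polydisc of centre $x$ and radius $\rho$ is $P(x,\rho)$, and $|z|^\alpha:=\prod|z_i|^{\alpha_i}$. Integer and fractional parts of multi-indices are taken componentwise.
\item $L:=\ii\Lambda_\omega\dd\db$, and $\HH^s$ is Hausdorff measure.
\end{itemize}
For a Chern curvature $F$ we have the pointwise identity
\begin{equation}\label{eq:pointwise}
\tr(F\wedge F)\wedge\frac{\omega^{n-2}}{(n-2)!}=\bigl(|F|^2-|\Lambda_\omega F|^2\bigr)\,dV .
\end{equation}

\subsection{Comparison of metrics}
For Hermitian metrics $H,K$ on a holomorphic bundle put $b=K^{-1}H$ and
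\[
\delta(H,K):=\|\log b\|_{\mathrm{op}},\qquad \tau(H,K):=\tr b+\tr b^{-1}-2r .
\]
For every real constant $c$, in the sense of distributions,
\begin{equation}\label{eq:delta}
L\delta(H,K)\ge-|\ii\Lambda_\omega F_H-c|_H-|\ii\Lambda_\omega F_K-c|_K .
\end{equation}
Indeed, extend an eigenvector for the top eigenvalue of $b$ at $x$ to a holomorphic section $v$ with $\nabla_Kv(x)=0$. Then $\log|v|_H^2-\log|v|_K^2$ is a lower barrier at $x$ for the logarithm of that eigenvalue, and it satisfies \eqref{eq:delta} at $x$. The same applies to $b^{-1}$. The inequality also holds on complex submanifolds, with the induced operators.

If $K$ is flat, $\ii\Lambda_\omega F_H=\lambda\Id$ and $\delta(H,K)\le C_0$, the usual computation \cite[Lemma~3.1]{Sim} gives
\begin{equation}\label{eq:tau}
L\tau(H,K)\ge C^{-1}|\nabla_Kb|^2-C|\lambda|,\qquad \tau(H,K)\asymp\delta(H,K)^2 .
\end{equation}

We use the mean value and weak Harnack inequalities for $L$ \cite[Chapter~8]{GT}. We also use that a closed set of locally finite $\HH^{2n-2}$ measure has zero capacity. Such a set is removable for bounded solutions of $Lu\ge-C$ and for $W^{1,2}$ functions.

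\subsection{Parabolic Hermitian--Einstein bundles}
\begin{definition}\label{def:HE}
Let $P$ be a polydisc in an adapted chart and $V$ a holomorphic bundle of rank $r$ on $P\setminus D$. A metric $K$ on $V$ is a \textbf{model} if there is a $K$-orthogonal holomorphic frame with $|e_j|_K=|z|^{\alpha^j}$. Here $(\alpha_i^1,\dots,\alpha_i^r)$ is a permutation of the weights of $D_i$ if $D_i$ meets $P$, and is zero otherwise.

A \textbf{parabolic Hermitian--Einstein bundle} over an open set $\Omega\subset\X$ is a Hermitian holomorphic bundle $(V,H)$ on $\Omega\setminus D$ such that $\ii\Lambda_\omega F_H=\lambda\Id$ for a constant $\lambda$, and every point of $\Omega$ lies in a polydisc carrying a model $K$ with $\delta(H,K)$ bounded. The frame $(e_j)$ is then called \textbf{adapted}. Isomorphisms are holomorphic isometries over $\Omega\setminus D$.
\end{definition}

A model is flat, and the multivalued frame $z^{-\alpha^j}e_j$ is parallel and unitary. The restriction of a model to a smaller polydisc is a model, since a power of a nonvanishing $z_i$ can be absorbed into the frame.

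Let $E_\ba$ be the sheaf on $\Omega$ of holomorphic sections of $V$ that are locally $O(|z|^{-\ba})$. It is locally free, with basis
\begin{equation}\label{eq:basis}
z^{-\lfloor\ba+\alpha^j\rfloor}e_j,\qquad j=1,\dots,r .
\end{equation}
Thus $(E_\ba)$ is a locally split parabolic bundle, with underlying bundle $E_0$, and increasing $a_i$ by $1$ twists $E_\ba$ by $\OO(D_i)$. The cube $[0,1)^m$ is cut by the hyperplanes $a_i\in1-W_i$ into finitely many half-open boxes, called \textbf{chambers}. Each chamber has positive volume, and $E_\ba$ is constant on it.

Let $(e_j')$ be a second adapted frame, with weights $\alpha'^j$. Since $e_j'$ is a section of $E_{-\alpha'^j}$, the transition matrix between the two parallel unitary frames has entries
\begin{equation}\label{eq:transition}
G_{pj}=z^{\{\alpha^p-\alpha'^j\}}\,g_{pj},\qquad g_{pj}\text{ holomorphic across }D .
\end{equation}

\subsection{Convergence}
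We say that holomorphic bundles $E_k$ converge to $E$ on an open set if their transition matrices, for some fixed cover, converge locally uniformly. Patching the local frames then gives, over each compact set and for large $k$, smooth isomorphisms $\Psi_k:E\to E_k$ with $\Psi_k^*\db_k\to\db$. Convergence of sections, metrics and connections is understood through $\Psi_k$.

\begin{definition}\label{def:conv}
Parabolic Hermitian--Einstein bundles $(V_k,H_k)$ \textbf{converge} to $(V,H)$ on $\Omega$ if there are a locally finite cover of $\Omega$ by polydiscs $U_\nu$ and, for each $\nu$ and all large $k$, adapted frames of $V_k$ and $V$ on $U_\nu$ with the same weights, such that
\begin{enumerate}
\item the corresponding models satisfy $\delta(H_k,K_{k,\nu})\le C_\nu$;
\item the transition matrices and the matrices of $H_k$ converge to those of $(V,H)$, smoothly on compact sets disjoint from $D$.
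\end{enumerate}
\end{definition}

In this situation the Chern connections converge modulo gauge on $\Omega\setminus D$. By the Cauchy formula on tori, the transition matrices of the bases \eqref{eq:basis} converge along $D$ as well. Hence $E_{k,\ba}\to E_\ba$ on $\Omega$. Finally, identify $V_k$ with $V$ on $U_\nu$ by the frames. Then \eqref{eq:delta} and the mean value inequality give
\begin{equation}\label{eq:uniform}
\delta(H_k,H)\to0\quad\text{uniformly on compact subsets of }U_\nu .
\end{equation}

\begin{lemma}\label{lem:approx}
Suppose $E_k\to E$ near a closed ball $\overline B\subset\CC^n$. Every holomorphic section of $E$ near $\overline B$ is, on $B$, a locally uniform limit of holomorphic sections of $E_k$.
\end{lemma}
\begin{proof}
Choose convergent metrics on the $E_k$. After multiplication by $e^{-A|z|^2}$, for a fixed large $A$, they are uniformly Nakano positive. The form $\db_k(\Psi_ks)$ tends to zero, so H\"ormander's theorem \cite[Chapter~VIII]{Dem} corrects $\Psi_ks$ to a holomorphic section by a term tending to zero in $L^2(B)$. Interior estimates finish the proof.
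\end{proof}

\section{Regularity along the divisor and the Chern--Weil formula}\label{sec:reg}

\subsection{Estimates for bounded solutions}
The exceptional set $S$ in the next statement is needed only in Proposition~\ref{prop:metric}.

\begin{proposition}\label{prop:est}
Let $K$ be a model on $P=P(x_0,2)\subset\CC^n$, and let $S\subset P$ be closed with $\HH^{2n-3}(S)=0$. Let $H$ be a Hermitian--Einstein metric on $P\setminus(D\cup S)$ with $|\lambda|+\delta(H,K)\le C_0$. Put $b=K^{-1}H$ and $\nabla=\nabla_K$.

Then $H$ extends smoothly to $P\setminus D$, with uniform bounds for all derivatives of $b$ on compact subsets of $P\setminus D$. Moreover, there are $C,\epsilon>0$ such that the following hold for $x\in P(x_0,1)$ and $\rho\le\frac12$.
\begin{enumerate}
\item There is a model $K'$ on $P(x,\rho)$, with Chern connection $\nabla$, such that
\[
\sup_{P(x,\rho)}\delta(H,K')^2+\rho^{2-2n}\int_{P(x,\rho)}|\nabla b|^2\le C\rho^{2\epsilon}.
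\]
\item $|F_H|\le Cd^{\epsilon-2}$ at $x$, where $d=\min\{1,\dist(\cdot,D)\}$.
\item At $x$ we have $|\nabla_{\dd/\dd z_j}b|\le C(1+|z_j|^{\epsilon-1})$ for $j\le l$, and $|\nabla_{\dd/\dd z_j}b|\le C$ for $j>l$.
\end{enumerate}
The constants depend only on $C_0$, the weights, and bounds for $\omega$, its inverse and its derivatives.
\end{proposition}

\begin{proof}
We discard the components of $D$ that miss $P$. By covering and scaling, each estimate, once proved, holds on any compact subset of $P$.

\emph{Step 1: decay of oscillation.}
If $b_0$ is a positive, self-adjoint, parallel endomorphism on $P(x,\rho)\setminus D$, then $Kb_0$ is a model, with frame $b_0^{-1/2}e_j$. Put
\[
M(\rho):=\min_{b_0}\ \sup_{P(x,\rho)}\tau(H,Kb_0).
\]
This function is bounded and nondecreasing. A minimizer $b_0$ and its inverse are bounded in terms of $C_0$. For a minimizer, $v:=M(\rho)-\tau(H,Kb_0)$ is nonnegative. By \eqref{eq:tau} and removability, $Lv\le-C^{-1}|\nabla b|^2+C$ on all of $P(x,\rho)$. Testing with a cutoff and applying the weak Harnack inequality gives
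\begin{equation}\label{eq:hole}
\begin{split}
\rho^{2-2n}\int_{P(x,\rho/2)}|\nabla b|^2
&\le C\rho^{-2n}\int_{P(x,3\rho/4)}v+C\rho^2
\le C\inf_{P(x,\rho/2)}v+C\rho^2\\
&\le C\bigl(M(\rho)-M(\rho/2)\bigr)+C\rho^2 .
\end{split}
\end{equation}

Choose $\rho'=2^{-j}\rho$, with $1\le j\le l+1$, such that none of $|x_1|,\dots,|x_l|$ lies in $(\rho'/2,\rho']$. Put $P'=P(x,\rho')$. Write $b$ as a matrix in the parallel unitary frame. The entry $b_{pq}$ is single-valued on $P'\setminus D$ exactly when $\alpha_i^p=\alpha_i^q$ for every $D_i$ meeting $P'$. These entries form diagonal blocks. Let $b_1$ be the mean over $P'$ of this block diagonal part. It is parallel, and $e^{-C_0}\le b_1\le e^{C_0}$. We claim that
\begin{equation}\label{eq:poincare}
\int_{P'}|b-b_1|^2\le C\rho^2\int_{P'}|\nabla b|^2 .
\end{equation}
For the block entries this is the Poincar\'e inequality. Any other entry $f$ has nontrivial monodromy around some $D_i$ meeting $P'$. Then $|x_i|\le\rho'/2$, so the $i$-th factor of $P'$ contains the disc $|z_i|<\rho'/2$. The Wirtinger inequality on the circles $|z_i|=\mathrm{const}$ bounds $\int|f|^2$ over this part of $P'$ by $C\rho^2\int|\nabla f|^2$. The Poincar\'e inequality for $|f|$ extends the bound to $P'$. This proves \eqref{eq:poincare}.

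Now apply the mean value inequality to $\tau(H,Kb_1)\le C|b-b_1|^2$. With $\kappa=2^{-l-2}$, \eqref{eq:hole} and \eqref{eq:poincare} give
\[
M(\kappa\rho)\le M(\rho'/2)\le C\bigl(M(\rho)-M(\kappa\rho)\bigr)+C\rho^2 .
\]
Thus $M(\kappa\rho)\le\frac C{C+1}M(\rho)+C\rho^2$. Iteration gives $M(\rho)\le C\rho^{2\epsilon}$ for some $\epsilon\in(0,1)$. Together with \eqref{eq:hole}, this proves (i).

\emph{Step 2: estimates away from $D$.}
In the parallel frame the equation has the form $Lb=Q_b(\nabla b,\nabla b)-\lambda b$, with $Q_b$ quadratic. It holds weakly across $S$. By (i) and Morrey's lemma, $b$ is H\"older continuous on $P\setminus D$. H\"older continuous weak solutions of such systems are smooth, with interior estimates \cite[Chapter~VI]{Gia}.

Rescale $P(x,d/2)$ to unit size and use the model $K'$ from (i). Then $b'=K'^{-1}H$ satisfies $|b'-\Id|\le Cd^\epsilon$, and the Einstein constant becomes $O(d^2)$. The derivatives of $b'$ are bounded in the interior, so we may regard $Q_{b'}(\nabla b',\cdot)$ as a coefficient of a linear equation for $b'-\Id$. The Schauder estimate then bounds its first and second derivatives by $Cd^\epsilon$. Scaling back gives (ii).

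\emph{Step 3: translations.}
Put $\rho=\frac1{16}\min\{1,|x_j|\}$ if $j\le l$, and $\rho=\frac1{16}$ if $j>l$. On $P(x,4\rho)$ we may choose the frame so that the matrix of $K$ does not depend on $z_j$. For $|t|\le\rho$, let $H_t$ be the translate of the matrix of $H$ by $t$ in the variable $z_j$. It is Hermitian--Einstein for the translate of $\omega$. Hence, by (ii) and \eqref{eq:delta}, the bounded function $u=\delta(H,H_t)$ satisfies
\[
Lu\ge-C|t|\,d^{\epsilon-2}\qquad\text{on }P(x,2\rho)\setminus D .
\]
The bounded function $\psi=\sum_{i\le l}|z_i|^\epsilon$ satisfies $L\psi\ge C^{-1}\sum|z_i|^{\epsilon-2}$. So $L(u+C'|t|\psi)\ge-C|t|$ for large $C'$, and this inequality extends across $D$. The mean value inequality and (i) give
\[
u(x)\le C\rho^{-2n}\int_{P(x,\rho)}u+C|t|
\le C|t|\,\rho^{-2n}\int_{P(x,2\rho)}|\nabla b|+C|t|\le C|t|\,\rho^{\epsilon-1}.
\]
Dividing by $|t|$ and letting $t\to0$ proves (iii).
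\end{proof}

\begin{corollary}\label{cor:montel}
Let $(V_k,H_k)$ be parabolic Hermitian--Einstein bundles with bounded Einstein constants. Suppose that each point of $\Omega$ lies in a polydisc on which, for large $k$, there are models $K_k$ with $\delta(H_k,K_k)$ uniformly bounded. Then a subsequence converges on $\Omega$. The base metric may vary in a smoothly convergent sequence.
\end{corollary}
\begin{proof}
On each polydisc there are finitely many possibilities for the weights $\alpha^j$. The transition matrices and their inverses are locally bounded away from $D$. Apply Montel's theorem, Proposition~\ref{prop:est} and a diagonal argument.
\end{proof}

\subsection{Finite energy}
Call a form on the complement of $D$ \textbf{tame} if it is locally bounded for the Poincar\'e metric
\[
\sum_{i\le l}\frac{|dz_i|^2}{|z_i|^2\log^2|z_i|}+\sum_{i>l}|dz_i|^2 ,
\]
as in Mumford's theory of good forms \cite{Mum}. Endomorphism values are measured by a model. Products of tame forms are tame. Tame forms are locally integrable, since the Poincar\'e metric has finite volume.

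Let $\xi$ be a nonincreasing cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_\eta=\prod_i\xi(-\eta\log\|\sigma_i\|^2)$. As $\eta\to0$, the forms $d\chi_\eta$ and $\dd\db\chi_\eta$ are uniformly tame and tend to zero pointwise. Dominated convergence therefore gives the following rule: if $R$ is tame and the form $dR$ (or $\db\dd R$) computed off $D$ is locally integrable, then this form is also the derivative of $R$ as a current across $D$.

We need a Bott--Chern formula involving only first derivatives of $H$. Let $H_t=Ke^{ts}$ with $H_1=H$, and let $\dd_t$ be the $(1,0)$ part of the Chern connection of $H_t$. Since $\frac d{dt}F_t=\db\dd_ts$,
\[
\tfrac d{dt}\tr F_t^2=2\,\db\dd\tr(sF_t),\qquad
\tfrac d{dt}\tr(sF_t)=\db\tr(s\,\dd_ts)-\tr(\db s\wedge\dd_ts).
\]
Integrating, we obtain $\Theta(H)-\Theta(K)=\db\dd R(K,H)$, where
\begin{equation}\label{eq:BC}
R(K,H):=\frac1{4\pi^2}\Bigl(\tr(sF_K)-\int_0^1(1-t)\tr(\db s\wedge\dd_ts)\,dt\Bigr).
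\end{equation}
Here $\dd_ts$ is the $H_t$-adjoint of $\db s$. So $R(K,H)$ is tame whenever $\delta(H,K)$ is bounded and $F_K$ and $\db(K^{-1}H)$ are tame.

\begin{proposition}\label{prop:energy}
In the setting of Proposition~\ref{prop:est}, $\Theta(H)$ is a closed current on $P$, and
\begin{equation}\label{eq:morrey}
\int_{P(x,\rho)}|F_H|^2\le C\rho^{2n-4+2\epsilon}.
\end{equation}
If $(V_k,H_k)\to(V,H)$ on $\Omega$, then $\Theta(H_k)\rightharpoonup\Theta(H)$ and $|F_{H_k}|^2dV\rightharpoonup|F_H|^2dV$ on $\Omega$.
\end{proposition}
\begin{proof}
The model $K$ is flat, and $R=R(K,H)$ is tame by Proposition~\ref{prop:est}(iii). For a cutoff $\phi\ge0$, \eqref{eq:pointwise} gives
\[
\int\chi_\eta\phi\,\bigl(|F_H|^2-r\lambda^2\bigr)dV=\frac{8\pi^2}{(n-2)!}\int R\wedge\db\dd(\chi_\eta\phi\,\omega^{n-2}).
\]
The right side converges as $\eta\to0$. Hence $F_H\in L^2_{\mathrm{loc}}$, the identity holds without $\chi_\eta$, and $\Theta(H)=\db\dd R$ as currents. Take $\phi$ at scale $\rho$. Since $|R|\le C|\nabla b|^2$, Proposition~\ref{prop:est}(i) gives \eqref{eq:morrey}.

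Along a convergent sequence the forms $R_k$ are uniformly tame and converge pointwise off $D$, hence in $L^1_{\mathrm{loc}}$. This and \eqref{eq:pointwise} prove the last assertion.
\end{proof}

\subsection{The averaged Chern--Weil formula}
Put $\theta_i=\dd\log\|\sigma_i\|^2$. The form $d\theta_i$ extends smoothly to $\X$ as the curvature of $\OO(D_i)$. Set
\[
c_i=\sum_j\alpha_{i,j}(1-\alpha_{i,j}),\qquad \Gamma=-\frac1{8\pi^2}\sum_ic_i\,(d\theta_i)^2 .
\]
Then $[\Gamma]=\frac12\sum c_i[D_i]^2$. For any connection $\nabla$ we write $\Theta(\nabla)=\frac1{8\pi^2}\tr F_\nabla^2$.

\begin{proposition}\label{prop:CW}
Let $(V,H)$ be a parabolic Hermitian--Einstein bundle over $\Omega$. A cover by adapted frames and a subordinate partition of unity $(\phi_\nu)$ determine smooth connections $\nabla^\ba$ on $E_\ba$, constant on chambers, and a current $\Xi$ such that
\begin{equation}\label{eq:CW}
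\Theta(H)=\int\Theta(\nabla^\ba)\,d\ba+\Gamma+d\,\Xi .
\end{equation}
The construction is local. Over an open set where the bundles and frames converge and the partition of unity is fixed, the $\nabla^\ba$ converge smoothly and the $\Xi$ converge weakly.
\end{proposition}
\begin{proof}
Let $\gamma=(\gamma_1,\dots,\gamma_m)$ be a tuple of functions $\gamma_i:W_i\to\RR$. In the $\nu$-th frame define a connection on $V$ by
\[
\nabla_\nu[\gamma]\,e_j=\sum_i\gamma_i(\alpha_i^j)\,\theta_i\otimes e_j,
\]
and put $\nabla[\gamma]=\sum\phi_\nu\nabla_\nu[\gamma]$. Then $\nabla[\gamma]=\nabla[0]+\sum_iB_i\theta_i$, where $B_i=B_i(\gamma_i)$ is a smooth endomorphism of $E_0$ depending linearly on $\gamma_i$.

Define $\nabla^\ba$ by the choice $\gamma_i(\alpha)=\lfloor a_i+\alpha\rfloor$. By \eqref{eq:basis} it is a smooth connection on $E_\ba$, because $\theta_i-d\log z_i$ is smooth. Define $\nabla^{\mathrm{par}}$ by the choice $\gamma_i(\alpha)=\alpha$. This choice is the average of the preceding ones, since $\int_0^1\lfloor a+\alpha\rfloor\,da=\alpha$.

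Fix $i$ and write $\nabla[\gamma]=\nabla'+B_i\theta_i$. Its curvature is $F_{\nabla'}+\nabla'B_i\wedge\theta_i+B_i\,d\theta_i$. As $\theta_i\wedge\theta_i=0$, the part of $\tr F^2$ that is quadratic in $B_i$ equals $d(\tr B_i^2\;\theta_i\wedge d\theta_i)$. Consequently
\[
\tr F_{\nabla[\gamma]}^2-\sum_id(\tr B_i^2\;\theta_i\wedge d\theta_i)
\]
is affine in each $\gamma_i$ separately. Averaging over one variable $a_i$ at a time gives, off $D$,
\[
\Theta(\nabla^{\mathrm{par}})=\int\Theta(\nabla^\ba)\,d\ba-\frac1{8\pi^2}\sum_id(v_i\,\theta_i\wedge d\theta_i).
\]
Here the smooth function $v_i$ is the average of $\tr B_i^2$ over $a_i$, minus the value of $\tr B_i^2$ for $\nabla^{\mathrm{par}}$. Along $D_i$, the endomorphism $B_i$ preserves the parabolic flag and acts by $\gamma_i(\alpha)$ on the graded piece of weight $\alpha$. Hence $v_i=c_i$ on $D_i$, and $(v_i-c_i)\theta_i$ is bounded. Thus $\Theta(\nabla^{\mathrm{par}})$ differs from $\int\Theta(\nabla^\ba)\,d\ba+\Gamma$ by $d$ of a bounded form.

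It remains to compare $\nabla^{\mathrm{par}}$ with $H$. Let $K_\nu$ be the diagonal metric with $|e_j|=\prod\|\sigma_i\|^{\alpha_i^j}$, and put $\widehat K=\sum\phi_\nu K_\nu$. In the parallel unitary frame of a fixed model, $K_\nu=G_\nu^*A_\nu G_\nu$. The matrix $A_\nu$ is smooth, positive and diagonal, and $G_\nu$ is as in \eqref{eq:transition}. In particular $G_\nu$ is holomorphic, $G_\nu^{\pm1}$ is bounded, and $dG_\nu$ is tame. The connection $\nabla^{\mathrm{par}}$ is obtained by patching the Chern connections of the $K_\nu$.

It follows that the connection matrices of $\nabla_{\widehat K}$ and $\nabla^{\mathrm{par}}$ are tame, as are their exterior derivatives. So $\Theta(\widehat K)-\Theta(\nabla^{\mathrm{par}})$ is $d$ of a tame Chern--Simons form. Finally $\Theta(H)-\Theta(\widehat K)=d\,\dd R(\widehat K,H)$, and $R(\widehat K,H)$ is tame by Proposition~\ref{prop:est}(iii).

All three identities hold as currents, and their sum is \eqref{eq:CW}. The tame bounds are uniform along a convergent sequence, so the last assertion follows by dominated convergence.
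\end{proof}

Taking $\Omega=\X$ and passing to cohomology proves Theorem~\ref{thm:A}.

\section{Compactness outside a set of codimension four}\label{sec:eps}

Fix a finite adapted atlas. We use polydiscs of radius at most a small constant $\rho_0$, and put
\[
e(x,\rho):=\rho^{4-2n}\int_{P(x,\rho)}|F_H|^2 .
\]
Since $|\lambda|\le C|F_H|$, we have $\lambda^2\rho^4\le Ce(x,\rho)$.

\subsection{Monotonicity}
The following is the analogue of the monotonicity formula used in \cite{Nak,Tian,CW}. It needs only the closedness of $\Theta(H)$.

\begin{lemma}\label{lem:mono}
If $\rho_0$ is small, every parabolic Hermitian--Einstein bundle on $P(x,\rho')$ satisfies $e(x,\rho)\le Ce(x,\rho')$ for $\rho\le\rho'\le\rho_0$. The constant depends only on $\omega$ and the atlas.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. Take linear coordinates centred at $x$ in which $\omega(x)$ is the standard form $\omega_0$. We may use Euclidean balls in place of polydiscs. Put $I(\rho)=\rho^{4-2n}\int_{B_\rho}\Theta(H)\wedge\omega_0^{n-2}$. The Lelong--Jensen formula for the closed current $\Theta(H)$ reads
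\[
I(\rho')-I(\rho)=\int_{B_{\rho'}\setminus B_\rho}\Theta(H)\wedge\bigl(\tfrac{\ii}2\dd\db\log|z|^2\bigr)^{n-2}.
\]
At a point of the $z_1$-axis, the integrand is a positive constant times $|z|^{4-2n}$ times
\[
\sum_{j\ge2}\bigl(|F_{1\bar j}|^2-\langle F_{1\bar1},F_{j\bar j}\rangle\bigr)
=\sum_{j\ge1}|F_{1\bar j}|^2-\Bigl\langle F_{1\bar1},\sum_jF_{j\bar j}\Bigr\rangle\ge-C|\Lambda_{\omega_0}F|^2 .
\]
Also $|\Lambda_{\omega_0}F|^2\le C\lambda^2+C|z|^2|F|^2$. We sum over dyadic shells and use \eqref{eq:pointwise} for $\omega_0$. This gives
\[
e(x,\rho)\le Ce(x,\rho')+C\rho'^2\sup_{\rho\le s\le\rho'}e(x,s).
\]
The same bound holds with any $s\in[\rho,\rho']$ in place of $\rho$ on the left. For small $\rho_0$ the last term is absorbed.
\end{proof}

\subsection{Small energy}
\begin{theorem}\label{thm:eps}
There are $\varepsilon_0,\vartheta\in(0,1)$ with the following property. If $(V,H)$ is a parabolic Hermitian--Einstein bundle on $P(x,\rho)$ and $e(x,\rho)\le\varepsilon_0$, then there is a model $K$ on $P(x,\vartheta\rho)$ with $\delta(H,K)\le1$.
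\end{theorem}
\begin{proof}
Suppose not, and take counterexamples $(V_k,H_k,x_k,\rho_k)$ for $\varepsilon_0=\vartheta=1/k$. For $y\in P_k:=P(x_k,\rho_k/2)$, let $s_k(y)$ be the supremum of the radii $s\le\rho_k/4$ for which $P(y,s)$ carries a model with $\delta(H_k,K)\le1$. This function is $1$-Lipschitz for the maximum norm. It is positive on $\overline{P_k}$ by Proposition~\ref{prop:est}(i).

Let $y_k$ maximize $\dist(y,\dd P_k)/s_k(y)$, and call the maximum $R_k$. Since $s_k(x_k)\le\rho_k/k$, we have $R_k\to\infty$. Dilate the coordinates so that $s_k(y_k)=1$, and rescale $\omega$ accordingly. Then $s_k\ge\frac12$ on $P(y_k,R_k/2)$.

Pass to a subsequence. If the $i$-th coordinate of $y_k$ is unbounded, translate it to zero; the component $D_i$, if present, then leaves every compact set. We may now assume that $y_k$ converges, that $D$ is a fixed union of coordinate hyperplanes, and that the base metrics converge to a constant metric. By Lemma~\ref{lem:mono}, the energy on each compact set tends to zero, and so do the Einstein constants. By Corollary~\ref{cor:montel}, a subsequence converges on $\CC^n$ to a flat parabolic bundle $(V,H)$.

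The group $\pi_1(\CC^n\setminus D)$ is abelian, so the unitary holonomy of $V$ is diagonalizable. Hence $H$ is itself a model, with a global frame $(e_j)$ and weights $\alpha^j$. These are the prescribed weights, because the weights are determined by the sheaves $E_\ba$.

By Lemma~\ref{lem:approx}, on a large ball we can approximate the section $e_j$ of $E_{-\alpha^j}$ by sections $e_{k,j}$ of $E_{k,-\alpha^j}$. Express the $e_{k,j}$ in one of the convergent adapted frames, in the form \eqref{eq:transition}. The functions $g_{pj}$ converge locally uniformly across $D$. So the matrices $G$ converge locally uniformly, up to $D$, to a matrix that is bounded with bounded inverse.

For large $k$, therefore, $(e_{k,j})$ is an adapted frame on $P(y_k,3)$. Its model $K_k$ has $\delta(H_k,K_k)\le C$, and $\delta(H_k,K_k)\to0$ pointwise off $D$. By \eqref{eq:delta} and the mean value inequality, the convergence is uniform on $P(y_k,2)$. Thus $s_k(y_k)\ge2$, a contradiction.
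\end{proof}

Theorem~\ref{thm:eps} and \eqref{eq:morrey} give $\varepsilon_1>0$ such that, for any weak limit $\mu$ of the energy measures of a sequence in $\M_\Lambda$, the closed set
\[
S(\mu):=\{x:\ \mu(\overline B_\rho(x))\ge\varepsilon_1\rho^{2n-4}\text{ for all }\rho\le\rho_0\}
\]
is exactly the set of points near which the hypothesis of Corollary~\ref{cor:montel} fails. Here $B_\rho$ denotes a metric ball.

\begin{proposition}\label{prop:first}
Every sequence in $\M_\Lambda$ has a subsequence such that $|F_{H_k}|^2dV\rightharpoonup\mu$ and $\Theta(H_k)\rightharpoonup T$ on $\X$, and $(V_k,H_k)\to(V,H)$ on $\Omega=\X\setminus S$, where $S=S(\mu)$. The limit has finite energy. Moreover, if $S_\rho$ is the $\rho$-neighbourhood of $S$,
\begin{equation}\label{eq:size}
\HH^{2n-4}(S)<\infty,\qquad \vol(S_\rho)\le C\rho^4,\qquad \mu(B_\rho(x))\le C\rho^{2n-4}.
\end{equation}
\end{proposition}
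\begin{proof}
The Einstein constants are bounded by the energy. The convergence follows from weak compactness of measures and Corollary~\ref{cor:montel}, and the limit has finite energy by Fatou's lemma. At most $C\rho^{4-2n}$ disjoint balls of radius $\rho$ can be centred on $S$, which gives the first two bounds. The third follows from Lemma~\ref{lem:mono}.
\end{proof}

\section{Extension of the limit}\label{sec:ext}

Throughout this section we keep the sequence and the notation of Proposition~\ref{prop:first}.

\subsection{Local second Chern numbers}
Let $\Sigma\subset\CC^2$ be a closed ball. Let $E_k$ be holomorphic bundles near $\Sigma$ which converge to $E$ near $\dd\Sigma$. Choose connections $\nabla_k$ on $E_k$ that converge near $\dd\Sigma$, and put $q_k=\int_\Sigma\Theta(\nabla_k)$. Another choice of connections changes $q_k$ by a convergent sequence.

If $E$ is given as a bundle over all of $\Sigma$, gluing $E_k$ to $E$ by $\Psi_k$ gives a bundle over $S^4$. We call its second Chern number $n_k\in\ZZ$ the \textbf{charge}. If $\nabla$ is a connection on $E$ equal to $\lim\nabla_k$ near $\dd\Sigma$, then
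\begin{equation}\label{eq:charge}
q_k=\int_\Sigma\Theta(\nabla)+n_k+o(1).
\end{equation}

\begin{lemma}\label{lem:dirichlet}
Define $q_k$ using the Chern connections of metrics $h_k$ that converge near $\dd\Sigma$.
\begin{enumerate}
\item The sequence $q_k$ is bounded below.
\item If $E$ is a holomorphic bundle near $\Sigma$, then $n_k\ge0$ for large $k$.
\item If $E_k\to E$ on $\Sigma\setminus\{p\}$ for an interior point $p$, and $q_k$ is bounded above, then $E$ extends across $p$ as a holomorphic bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
By Donaldson's theorem \cite[Theorem~1]{Don}, $E_k|_\Sigma$ has a metric $h_k'$, smooth up to the boundary, which equals $h_k$ on $\dd\Sigma$ and satisfies $\Lambda F_{h_k'}=0$ for the Euclidean metric. Its Chern connection is anti-self-dual.

We may assume $\Sigma=\{\varrho\le0\}$ with $\varrho=|w|^2-1$. Put $b=h_k^{-1}h_k'$. Along $\dd\Sigma$ we have $b=\Id$ and $\nabla b=A\,d\varrho$, with $A$ self-adjoint. The pullback of $\dd\varrho$ to the sphere is $\ii\,\zeta$, where $\zeta$ is the standard contact form and $\zeta\wedge d\zeta>0$. So the difference $a=b^{-1}\nabla^{1,0}b$ of the two connections pulls back to $\ii A\zeta$. The transgression form is $\tr(2a\wedge F_{h_k}+a\wedge d_\nabla a+\frac23a^3)$. Therefore
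\begin{equation}\label{eq:dirichlet}
\begin{split}
0\le\int_\Sigma|F_{h_k'}|^2
&=8\pi^2q_k+\int_{\dd\Sigma}\Bigl(2\ii\,\zeta\wedge\tr(AF_{h_k})-\tr(A^2)\,\zeta\wedge d\zeta\Bigr)\\
&\le8\pi^2q_k+C\int_{\dd\Sigma}|F_{h_k}|^2 .
\end{split}
\end{equation}
This proves (i).

In case (ii), $E$ is trivial, so we may let $h_k$ converge near $\dd\Sigma$ to a flat metric on $E$. Then \eqref{eq:charge} and \eqref{eq:dirichlet} give $n_k\ge o(1)$, and $n_k$ is an integer.

In case (iii), choose the $h_k$ to converge on compact subsets of $\Sigma\setminus\{p\}$. By \eqref{eq:dirichlet}, the connections of $h_k'$ have bounded energy. Apply Uhlenbeck's compactness and removable singularity theorems \cite[\S4.4]{DK}. Outside a finite set, a subsequence converges modulo gauge to an anti-self-dual connection on a bundle $E'$ over the open ball. The bundle $E'$ is holomorphic.

The function $u_k=\delta(h_k,h_k')$ vanishes on $\dd\Sigma$. Let $\ell$ be the intersection of $\Sigma$ with a complex line at a fixed positive distance from $p$. By \eqref{eq:delta}, $\Delta_\ell u_k\ge-C(1+|F_{h_k'}|)$, so
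\[
\|u_k\|_{L^2(\ell)}\le C\bigl(1+\|F_{h_k'}\|_{L^2(\ell)}\bigr).
\]
Integrating over families of parallel lines bounds $u_k$ in $L^2_{\mathrm{loc}}$ on the punctured ball. There we also have $\Delta u_k\ge-C$ on compact sets, so $u_k$ is locally uniformly bounded.

The identity maps $(E_k,h_k)\to(E_k,h_k')$ are thus holomorphic and locally bounded, with locally bounded inverses. A subsequence converges to a holomorphic isomorphism $E\to E'$ outside a finite set. This proves (iii).
\end{proof}

A \textbf{test ball} is a closed ball $\Sigma$ in a complex affine two-plane of some holomorphic chart of $\X$. No transversality to $D$ is required. If $\dd\Sigma\subset\Omega$, we write $q_{k,\ba}(\Sigma)$ and $n_{k,\ba}(\Sigma)$ for the numbers above attached to $E_{k,\ba}|_\Sigma$.

\begin{proposition}\label{prop:bounded}
If $\dd\Sigma\subset\Omega$, then $q_{k,\ba}(\Sigma)$ is bounded for every $\ba\in[0,1)^m$.
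\end{proposition}
\begin{proof}
Thicken $\Sigma$ to $\Delta\times\Sigma$, with coordinates $(t,w)$, where $\Delta\subset\CC^{n-2}$ is a small polydisc. We arrange that the product of $\Delta$ with a collar of $\dd\Sigma$ is relatively compact in $\Omega$. Let $\Phi=\chi(w)\psi(t)$. Here $\psi$ is a compactly supported top form on $\Delta$ of integral one, and $\chi$ vanishes near $\dd\Sigma$ and equals $1$ outside the collar. Then $d\Phi$ is supported in the thickened collar.

Apply Proposition~\ref{prop:CW} to $V_k$. Over the thickened collar use the convergent frames and a fixed partition of unity, and elsewhere use any frames. The pairing of $d\,\Xi_k$ with $\Phi$ converges. By Stokes' theorem, $\int\Theta(\nabla_k^\ba)\wedge\Phi-\int_\Sigma\Theta(\nabla_k^\ba)$ is computed inside the thickened collar, so it also converges. Hence
\begin{equation}\label{eq:avg}
\int\Theta(H_k)\wedge\Phi=\int q_{k,\ba}(\Sigma)\,d\ba+(\text{a convergent sequence}).
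\end{equation}
The left side is bounded by $C\Lambda$. Each $q_{k,\ba}$ is bounded below by Lemma~\ref{lem:dirichlet}(i), and each of the finitely many chambers has positive volume. So each $q_{k,\ba}$ is bounded above.
\end{proof}

Suppose that $(V,H)$ extends as a parabolic Hermitian--Einstein bundle over $\Delta\times\Sigma$. The same computation then applies to $H$. Subtracting and using \eqref{eq:charge}, we get
\begin{equation}\label{eq:avg2}
\int\bigl(\Theta(H_k)-\Theta(H)\bigr)\wedge\Phi=\int n_{k,\ba}(\Sigma)\,d\ba+o(1).
\end{equation}

\subsection{The reflexive sheaves}
Let $\Delta^p_c\subset\CC^p$ be the polydisc of radius $c$ about the origin, and $\Delta^p=\Delta_1^p$. For $0<c<1$ put
\[
U=\Delta^{n-2}\times\Delta^2,\qquad G=\Delta^{n-2}\times(\Delta^2\setminus\overline{\Delta^2_c}).
\]
We use the following case of Siu's extension theorem \cite{Siu71}, as in \cite{BS}.

\begin{theorem}[Siu]\label{thm:siu}
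Let $E$ be a holomorphic vector bundle on $G$. Suppose that, for all $t$ in a subset of $\Delta^{n-2}$ of positive measure, the restriction of $E$ to the slice over $t$ extends coherently to $\{t\}\times\Delta^2$. Then $E$ extends to a coherent sheaf on $U$.
\end{theorem}

We must also identify this extension with the given bundle inside $U\setminus G$.

\begin{lemma}\label{lem:hartogs}
Let $S\subset U\setminus G$ be closed in $U$, with $\HH^{2n-3}(S)=0$, and let $E$ be a holomorphic bundle on $U\setminus S$. There is a polydisc $U'\supset\{0\}\times\overline{\Delta_c^2}$ such that every holomorphic section $s$ of $E$ over $G$ extends to $U'\setminus S$.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection forgetting $w_1$. The set $\pi(S)$ is closed and $\HH^{2n-3}$-null in $\Delta^{n-1}$, so its complement is connected. Over a small polydisc $Q$ in this complement, $E$ is trivial on $\pi^{-1}(Q)$. The section $s$ extends to $\pi^{-1}(Q)$ exactly when its negative Laurent coefficients in $w_1$ vanish. If they vanish on an open subset of $Q$, they vanish on $Q$. They do vanish where $|w_2|>c$. By connectedness, $s$ extends to $U\setminus\pi^{-1}\pi(S)$.

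After a shear and a slight shrinking, the same argument applies to the projection $\pi_v$ along any direction $v$ close to the $w_1$-axis. So $s$ extends to $U'\setminus\pi_v^{-1}\pi_v(S)$, for a fixed $U'$. The removed sets are closed and $\HH^{2n-1}$-null, so they do not disconnect $U'$, and any two of these extensions agree. Finally, almost every complex line through a given point outside $S$ misses $S$. Hence the extensions cover $U'\setminus S$.
\end{proof}

\begin{proposition}\label{prop:reflexive}
For every $\ba$, the direct image $\E_\ba$ of $E_\ba$ under $\Omega\hookrightarrow\X$ is a reflexive coherent sheaf.
\end{proposition}
\begin{proof}
It suffices to treat $\ba\in[0,1)^m$. Let $x\in S$. Since $\HH^{2n-3}(S)=0$, almost every complex two-plane through $x$ meets $S$ in an $\HH^1$-null set \cite{Shi}. So there are coordinates centred at $x$ in which $S\cap G=\varnothing$.

By \eqref{eq:size} and Eilenberg's inequality, almost every slice $\{t\}\times\Delta^2$ meets $S$ in a finite set. Apply Proposition~\ref{prop:bounded} and Lemma~\ref{lem:dirichlet}(iii) to small balls in such a slice, centred at these points. The restriction of $E_\ba$ to the slice then extends across them. For $n=2$ this finishes the proof. For $n\ge3$, Theorem~\ref{thm:siu} gives a coherent sheaf $\mathcal F$ on $U$ with $\mathcal F|_G\simeq E_\ba|_G$. Taking the double dual, we may assume that $\mathcal F$ is reflexive.

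After shrinking $U$ slightly, $\mathcal F$ and $\mathcal F^*$ have global finite presentations. By Lemma~\ref{lem:hartogs}, their generators extend from $G$ to sections of $E_\ba$ and $E_\ba^*$ over $U'\setminus S$. The relations persist by the identity theorem. We obtain maps $\mathcal F\to E_\ba$ and $E_\ba\to\mathcal F^{**}=\mathcal F$ over the connected set $U'\setminus S$. They are mutually inverse on an open subset, hence everywhere.

A reflexive sheaf is locally the kernel of a map of free sheaves, and holomorphic functions extend across $S$ \cite{Shi}. So $\E_\ba=\mathcal F$ near $x$.
\end{proof}

Let $N\subset S$ be the union of the sets where the $\E_\ba$ are not locally free. It is analytic, of codimension at least three.

\begin{proposition}\label{prop:metric}
$(V,H)$ extends to a parabolic Hermitian--Einstein bundle over $\X\setminus N$, whose associated bundles are the $\E_\ba$.
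\end{proposition}
\begin{proof}
Let $x\in S\setminus N$ lie on $l\ge0$ components of $D$. We first find a frame at $x$, by passing to a root cover as in \cite{Bor}. Put $p_i=|W_i|$ and
\[
\mathcal R=\OO_x[t_1,\dots,t_l]/(t_i^{p_i}-z_i),\qquad
\mathcal F=\bigoplus_{\alpha\in W_1\times\dots\times W_l}(\E_{-\alpha})_x .
\]
Let $t_i$ act by the inclusion that replaces $\alpha_i$ by the next smaller element of $W_i$. On a summand with $\alpha_i=0$, let it act by multiplication by $z_i$ into the summand with $\alpha_i=\max W_i$. This makes $\mathcal F$ a module over the regular local ring $\mathcal R$, graded by $\prod\ZZ/p_i$.

The module $\mathcal F$ is free over $\OO_x$, so it has depth $n$. By the Auslander--Buchsbaum formula it is free over $\mathcal R$, of rank $r$. By Nakayama's lemma it has a homogeneous basis $e_j\in(\E_{-\alpha^j})_x$. Reading off the graded pieces shows that \eqref{eq:basis} is a basis of $\E_\ba$ near $x$ for every $\ba$.

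Let $K$ be the model defined by this frame. At points outside $S$, the transition matrices between $(e_j)$ and an adapted frame of $V$ have the form \eqref{eq:transition} in both directions. So $u=\delta(H,K)$ is locally bounded outside $S$, and there $Lu\ge-C$.

Choose a complex disc centred at $x$, not contained in $D$, whose boundary misses $S$. On the boundaries of nearby parallel discs $\ell$ we have $u\le C$. Almost every such $\ell$ misses $S$, meets $D$ in a finite set, and has $F_H\in L^2(\ell)$. On these discs \eqref{eq:delta} gives $\Delta_\ell u\ge-C|F_H|$, so $\|u\|_{L^2(\ell)}\le C(1+\|F_H\|_{L^2(\ell)})$. Hence $u\in L^2$ near $x$.

Take cutoffs that vanish near $S$, equal $1$ outside $S_\rho$, and have $j$-th derivatives $O(\rho^{-j})$. When they are inserted into the weak form of $Lu\ge-C$, the error is at most
\[
C\rho^{-2}\vol(S_\rho)^{1/2}\|u\|_{L^2(S_\rho)} .
\]
This tends to zero by \eqref{eq:size}. So $Lu\ge-C$ across $S$, and $u$ is bounded near $x$. By Proposition~\ref{prop:est}, $H$ extends smoothly across $S\setminus D$.
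\end{proof}

\subsection{The defect cycles}
\begin{proposition}\label{prop:support}
The set $S$ is the union of $N$ and finitely many irreducible analytic sets $Y_j$ of codimension two. Moreover $T=\Theta(H)+\sum m_j[Y_j]$ on $\X$, with $m_j>0$.
\end{proposition}
\begin{proof}
We follow the outline of \cite{Tian}. On $\X\setminus N$ put $T'=T-\Theta(H)$. By Propositions~\ref{prop:energy} and~\ref{prop:metric}, this is a closed real $(2,2)$-current with measure coefficients, supported on $S$. By \eqref{eq:pointwise} and Fatou's lemma,
\begin{equation}\label{eq:trace}
8\pi^2\,T'\wedge\frac{\omega^{n-2}}{(n-2)!}=\mu-|F_H|^2dV\ge0 .
\end{equation}

A locally normal $p$-dimensional current concentrated on a set of finite $\HH^p$ measure is rectifiable, with real multiplicity \cite[\S8]{AK}. This applies to $T'$ by \eqref{eq:size}. Since $T'$ has type $(2,2)$, its tangent planes are complex almost everywhere. By \eqref{eq:trace}, its multiplicity for the complex orientation is nonnegative. So $T'$ is a positive current.

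At a point of $S\setminus N$, the density of $|F_H|^2dV$ is zero by \eqref{eq:morrey}, while that of $\mu$ is bounded below. Thus the Lelong numbers of $T'$ are at least some $c>0$ on $S\setminus N$, and vanish elsewhere. The upper level sets of the Lelong numbers of a closed positive current are analytic \cite{Siu74}. So $S\setminus N$ is analytic in $\X\setminus N$, of dimension at most $n-2$.

By the support theorem \cite[Chapter~III, \S2]{Dem}, $T'$ is a combination of the $(n-2)$-dimensional components of $S\setminus N$. As the Lelong number is positive at every point of $S\setminus N$, there are no other components, and all coefficients are positive. By the Remmert--Stein theorem, the closure of $S\setminus N$ is analytic in the compact manifold $\X$.

Finally, $\HH^{2n-4}(N)=0$, so $\mu(N)=0$ by the last bound in \eqref{eq:size}. Hence $T$ has no mass on $N$.
\end{proof}

\begin{proposition}\label{prop:cycles}
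After passing to a subsequence, there are effective cycles $Z_\ba$, constant on chambers, such that $\int Z_\ba\,d\ba=\sum m_jY_j$ and \eqref{eq:conserve} holds. For every test ball with $\Sigma\cap N=\dd\Sigma\cap S=\varnothing$,
\begin{equation}\label{eq:linking}
n_{k,\ba}(\Sigma)=Z_\ba\cdot\Sigma\qquad\text{for large }k .
\end{equation}
\end{proposition}
\begin{proof}
For each $j$ choose a smooth point of $S$ on $Y_j\setminus N$, and coordinates there in which $S=\{w=0\}$. Let $\Sigma_j$ be a small ball in the $w$-plane. The integers $n_{k,\ba}(\Sigma_j)$ are eventually nonnegative, by Lemma~\ref{lem:dirichlet}(ii). By \eqref{eq:avg2}, their average over $\ba$ tends to $m_j$. So they are bounded, and along a subsequence they equal constants $n_{j,\ba}$. Put $Z_\ba=\sum_jn_{j,\ba}Y_j$.

Triangulate $\X$ with $S$ and $N$ as subcomplexes. Complements of small regular neighbourhoods of $S$ are compact deformation retracts of $\Omega$, and they exhaust $\Omega$. For large $k$, the map $\Psi_k$ on such a complement therefore extends to a continuous isomorphism $\E_\ba\to E_{k,\ba}$ over $\Omega$, uniquely up to homotopy. This defines the difference of the classes $-\ch_2$ of the two bundles as an element of
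\[
H^4(\X\setminus N,\ \X\setminus S;\ \QQ)=\bigoplus_j\QQ\,[Y_j].
\]
The value of this element on a test ball is the charge. Evaluating on the $\Sigma_j$ shows that it is $[Z_\ba]$. This proves \eqref{eq:linking}, and the formula for $\ch_2$ on $\X\setminus N$.

Restriction to $\X\setminus N$ is an isomorphism on $H^4$, and restriction to $\X\setminus S$ is injective on $H^2$. This gives \eqref{eq:conserve}.
\end{proof}

\section{The compactification}\label{sec:ideal}

\subsection{Ideal bundles and convergence}
\begin{definition}\label{def:ideal}
An \textbf{ideal parabolic Hermitian--Einstein bundle} is an isomorphism class of triples $\y=(\E_*,H,Z_*)$ as in Theorem~\ref{thm:B}(i)--(iii). We require that $N$ be the union of the singular sets of the $\E_\ba$, and that $Z_*$ be constant on chambers. Put
\[
S_\y=N\cup\bigcup_\ba|Z_\ba|,\qquad
\mu_\y=|F_H|^2dV+8\pi^2\int[Z_\ba]\wedge\frac{\omega^{n-2}}{(n-2)!}\,d\ba .
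\]
A sequence $(V_k,H_k)$ in $\M_\Lambda$ \textbf{converges ideally} to $\y$ if
\begin{enumerate}
\item it converges to $(\E_*,H)$ on $\X\setminus S_\y$;
\item $|F_{H_k}|^2dV\rightharpoonup\mu_\y$;
\item \eqref{eq:linking} holds for every test ball with $\Sigma\cap N=\dd\Sigma\cap S_\y=\varnothing$.
\end{enumerate}
We denote by $\overline\M_\Lambda$ the set of all ideal limits of sequences in $\M_\Lambda$.
\end{definition}

Propositions~\ref{prop:first} and~\ref{prop:reflexive}--\ref{prop:cycles}, together with \eqref{eq:pointwise}, prove the following.

\begin{theorem}\label{thm:seq}
Every sequence in $\M_\Lambda$ has a subsequence converging ideally to some $\y$ with $S_\y=S(\mu_\y)$, and satisfying \eqref{eq:current} and \eqref{eq:conserve}.
\end{theorem}

\subsection{The topology}
We build a metric on $\overline\M_\Lambda$ from three ingredients, which detect the connection, the energy measure and the individual cycles $Z_\ba$.

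The first is a variant of the $L^2$ distance between gauge orbits \cite[\S4.2]{DK}. Put
\[
d_0(\y,\y')=\inf_g\bigl(\|\nabla g\|_{L^2}+\|\Id-g^*g\|_{L^2}\bigr).
\]
Here $g$ runs over the $W^{1,2}$ homomorphisms $V\to V'$ on $X\setminus(N\cup N')$ of operator norm at most one, and $\nabla$ is induced by the two Chern connections.

\begin{lemma}\label{lem:d0}
The function $d_0$ is a pseudometric. It vanishes exactly when $(\E_*,H)\simeq(\E_*',H')$. If $(V_k,H_k)$ converges ideally to $\y$, then $d_0((V_k,H_k),\y)\to0$.
\end{lemma}
\begin{proof}
Symmetry follows from $g\mapsto g^*$. The triangle inequality follows by composition, using the Leibniz rule and
\[
\Id-(g_2g_1)^*g_2g_1=(\Id-g_1^*g_1)+g_1^*(\Id-g_2^*g_2)g_1 .
\]
If $d_0=0$, Rellich's theorem gives a parallel unitary map $g$. It is holomorphic and preserves growth, so it identifies the reflexive sheaves.

For the last assertion, choose a cutoff $\chi$ with compact support in $X\setminus S_\y$ and with $\|d\chi\|_{L^2}+\|1-\chi\|_{L^2}$ small. This is possible because $D\cup S_\y$ has zero capacity. On the support of $\chi$ there are unitary maps $g_k$ with $\nabla g_k\to0$. Use $g=\chi g_k$.
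\end{proof}

The set $S_\y$ is determined by $(\E_*,H)$ and $\mu_\y$. So Lemma~\ref{lem:d0} and Theorem~\ref{thm:seq} show that $S_\y=S(\mu_\y)$ for every $\y\in\overline\M_\Lambda$.

The second ingredient is a metric $d_{\mathrm w}$ for weak convergence of measures of mass at most $\Lambda$. The measure sees only the average of the $Z_\ba$, so we need a third.

\begin{lemma}\label{lem:functions}
There are countably many functions $f_j:\overline\M_\Lambda\to[-2,2]$ with the following properties.
\begin{enumerate}
\item If $(V_k,H_k)$ converges ideally to $\y$, then $f_j(V_k,H_k)\to f_j(\y)$.
\item If $\y$ and $\y'$ have the same $(\E_*,H)$ and the same measure, and $f_j(\y)=f_j(\y')$ for all $j$, then $Z_*=Z_*'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions are indexed by a chamber, a test ball $\Sigma$ with rational parameters in the fixed atlas, and a small rational $\rho>0$. Cover $\dd\Sigma$ by finitely many polydiscs $U_\nu=P(x_\nu,\vartheta\rho/2)$ with $x_\nu\in\dd\Sigma$. Fix a subordinate partition of unity $\phi_\nu$ near $\dd\Sigma$. Let $\zeta_\nu$ be a cutoff equal to $1$ on $P(x_\nu,\rho)$ and supported in $P(x_\nu,2\rho)$. The function
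\[
\varphi(\mu)=\prod_\nu\max\Bigl\{0,\ \varepsilon_0\rho^{2n-4}-\int\zeta_\nu\,d\mu\Bigr\}
\]
is weakly continuous in $\mu$.

Let $(V,H)\in\M_\Lambda$. Consider the Hilbert space of holomorphic sections of $E_\ba$ on $U_\nu$ for which $\int_{U_\nu}|s|_H^2\prod\|\sigma_i\|^{2a_i}\,dV$ is finite, with $\ba$ a fixed point of the chamber. Evaluation at each point of $U_\nu$ is continuous and surjective. The quotient norms define the Bergman metric $h_\nu$, a smooth metric on $E_\ba|_{U_\nu}$. Extend $h=\sum\phi_\nu h_\nu$ from a neighbourhood of $\dd\Sigma$ to a metric over $\Sigma$. The number $Q(V,H)=\int_\Sigma\Theta(h)$ does not depend on the extension, and is an invariant of the isomorphism class. Put
\[
f(V,H)=\varphi(|F_H|^2dV)\,\arctan Q(V,H).
\]

Let $(V_k,H_k)$ converge ideally to $\y$. If $\varphi(\mu_\y)=0$, then $f(V_k,H_k)\to0$. Otherwise Theorem~\ref{thm:eps} gives uniformly bounded adapted frames on $P(x_\nu,\vartheta\rho)$ for large $k$. These polydiscs therefore miss $S_\y$. After passing to any subsequence and then a further one, we may add these frames to the convergent ones.

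In these frames the Hilbert spaces above are all the same space of vector-valued functions. By \eqref{eq:uniform}, the ratios of their norms to the limiting norm tend uniformly to $1$. So the Bergman kernels converge, and $h_k\to h$ smoothly near $\dd\Sigma$, where $h$ is built in the same way from the limit.

Choose a nearby parallel translate $\Sigma'$ of $\Sigma$ that misses $N$, and extend $h$ over $\Sigma'$. Let $\mathcal C$ be the cylinder joining $\dd\Sigma$ to $\dd\Sigma'$, oriented so that $\Sigma-\Sigma'-\mathcal C$ is a boundary. By Stokes' theorem, \eqref{eq:charge} and \eqref{eq:linking},
\begin{equation}\label{eq:Qlimit}
Q(V_k,H_k)\longrightarrow\int_{\Sigma'}\Theta(h)+\int_{\mathcal C}\Theta(h)+Z_\ba\cdot\Sigma' .
\end{equation}
The right side depends only on $\y$. So the whole sequence $f(V_k,H_k)$ converges, and we define $f(\y)$ to be its limit. This proves (i).

In (ii) we have $S_\y=S_{\y'}$. Suppose that $Z_\ba$ and $Z_\ba'$ have different multiplicities along a component $Y$. Choose a small rational ball $\Sigma$ that meets $S_\y$ only at one general point of $Y$, transversally. By \eqref{eq:morrey}, $\varphi(\mu_\y)>0$ for small $\rho$. Then \eqref{eq:Qlimit} gives $f(\y)\ne f(\y')$.
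\end{proof}

\begin{theorem}\label{thm:top}
The formula
\[
d(\y,\y')=d_0(\y,\y')+d_{\mathrm w}(\mu_\y,\mu_{\y'})+\sum_j2^{-j}|f_j(\y)-f_j(\y')|
\]
defines a metric on $\overline\M_\Lambda$. This space is compact, and $\M_\Lambda$ is open and dense in it. A sequence in $\M_\Lambda$ tends to $\y$ if and only if each of its subsequences has a further subsequence converging ideally to $\y$. In particular, the topology does not depend on the choices made in defining $d$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:d0} and~\ref{lem:functions}, $d$ is a metric, and ideal convergence implies convergence for $d$. Thus $\M_\Lambda$ is dense. Theorem~\ref{thm:seq} gives the description of convergent sequences.

Given $\y_k\in\overline\M_\Lambda$, choose $(V_k,H_k)\in\M_\Lambda$ within distance $1/k$ of $\y_k$. A subsequence converges ideally, by Theorem~\ref{thm:seq}. The corresponding $\y_k$ have the same limit. So the space is compact.

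The boundary consists of the $\y$ with $S(\mu_\y)\ne\varnothing$. Suppose $\y_k\to\y$ and $x_k\in S(\mu_{\y_k})$. Any limit point of the $x_k$ lies in $S(\mu_\y)$, by upper semicontinuity of the mass of closed balls. So the boundary is closed.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\M$ be the moduli space in question. For two of its elements, the determinant metrics on $\mathcal P|_X$ differ by a factor $e^f$, with $f$ bounded and $Lf$ constant. This equation extends across $D$, so $f$ is constant by the maximum principle. Hence $\lambda$ and the determinant connection are the same throughout $\M$.

Under either hypothesis $\omega^{n-2}$ is closed. So \eqref{eq:pointwise} and \eqref{eq:class} show that
\[
\int_X|F_H|^2dV=\frac{8\pi^2}{(n-2)!}\,[\Theta(H)]\cdot[\omega^{n-2}]+r\lambda^2\vol(\X)
\]
is a constant $\Lambda$ on $\M$. Take the closure of $\M$ in $\overline\M_\Lambda$.

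Along an ideally convergent sequence, the parallel unitary isomorphisms between $\det V_k$ and $\mathcal P|_X$ subconverge outside $D\cup S_\y$. The limit preserves growth, so it extends to an isomorphism $\det\E_0\simeq\mathcal P$. Together with \eqref{eq:conserve}, this shows that $\M$ is closed in $\M_\Lambda$. Therefore $\M$ is open in its closure.
\end{proof}

\begin{remark}\label{rem:compare}
Let $n=r=2$, let $D$ be smooth and connected, and let $0<\alpha_1<\alpha_2<1$ with $2\beta=\alpha_2-\alpha_1$. By Proposition~\ref{prop:est}, our metrics are exactly the compatible Hermitian--Einstein metrics of \cite{LT26}. Let $\mathcal L\subset E_0|_D$ be the parabolic line.

The three chambers carry $E_0$, its elementary modification $E'$ with a pole along $\mathcal L$, and $E_0(D)$. The middle chamber has length $2\beta$. Charges are unchanged by a twist, so the cycles are $Z_0,Z_1,Z_0$, with $Z_0|_X=Z_1|_X$. The defect in \eqref{eq:current} is $(1-2\beta)Z_0+2\beta Z_1$. Since $\ch_2(E')=\ch_2(E_0)+\deg\mathcal L+\frac12D^2$, the identities \eqref{eq:conserve} become
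\[
c_2(E_0)=c_2(\E_0)+\deg Z_0,\qquad \deg\mathcal L=\deg\mathcal L_\infty+\deg Z_0-\deg Z_1 .
\]
These are the boundary data of \cite{LT26}. The two topologies on the moduli space also agree. Indeed, the energy is constant, so by the respective compactness theorems each is the topology of smooth convergence modulo gauge on compact subsets of $X$.
\end{remark}

\begin{remark}\label{rem:sharp}
For a general Hermitian metric, the topological type and the determinant do not bound the energy, even when $D=\varnothing$. Let $\omega_1,\omega_2$ be the area forms of two elliptic curves of area one. Remove the zero section from a line bundle of bidegree $(1,-1)$ over their product, and divide by a real dilation. The resulting compact threefold has a real connection form $\zeta$ with $d\zeta$ a nonzero multiple of $\omega_1-\omega_2$.

Give the threefold the metric that restricts to $\omega_1+\omega_2$ on the horizontal spaces and makes them orthogonal to the fibres. Then $d\zeta$ is a primitive $(1,1)$-form. The connections $d+\ii\,t\operatorname{diag}(\zeta,-\zeta)$, for $t\in\RR$, are Hermitian--Einstein connections on the trivial smooth bundle, with trivial determinant. Their energy grows like $t^2$, and their curvature is unbounded on every open set. So they have no Uhlenbeck limit as $t\to\infty$.
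\end{remark}

\end{document}
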